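\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\cala}{{\cal A}}
\newcommand{\calv}{{\cal V}}
\newcommand{\cals}{{\cal S}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\ad}{{\rm ad}\,}

\begin{document}

\title{{\bf Poisson geometry and deformation quantization\\
near a Levi degenerate boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\psi$ be a defining function for the boundary $M$ of a complex
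manifold $X$, and let $\sigma=i\del\delbar(-\log\psi)+\omega_0$, where
$\omega_0$ is a smooth closed $(1,1)$-form. With no convexity assumption
on $M$, we determine when the Poisson structure inverse to $\sigma$ and
the Berezin-Toeplitz star product extend smoothly to $M$. They do so
exactly when the Levi form has locally constant rank and a natural 2-form
on its null foliation is nondegenerate. Otherwise the Poisson structure
is not even continuous.

We give complete invariants for the germs along $M$ of both structures.
In particular, for $\omega_0=0$ and $M$ strongly pseudoconvex, the contact
structure determines the star product up to an isomorphism which is smooth
up to the boundary. We also prove a converse to a theorem of Engli\v{s}:
on a smoothly bounded pseudoconvex domain in $\complex^{n+1}$, the usual
norm estimate for commutators of Toeplitz operators holds only if the
domain is strongly pseudoconvex.
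\end{abstract}

\section{Introduction}

Let $X$ be a complex manifold of dimension $n+1$ with smooth boundary $M$
and interior $X^\circ$. A {\bf defining function} is a smooth function
$\psi$ on $X$, positive on $X^\circ$, which vanishes simply along $M$.
Given also a closed real $(1,1)$-form $\omega_0$, smooth on $X$, put
\begin{equation}\label{eq-sigma}
\sigma=i\del\delbar(-\log\psi)+\omega_0 .
\end{equation}
Where this form is nondegenerate, it is a pseudo-K\"ahler form. It then has
an inverse Poisson structure $\pi$ and a {\bf Berezin-Toeplitz star
product} $\star$. On the boundary we have the hyperplane field
$F=TM\cap JTM$, the {\bf Levi form} on $F$, and the null space $K\subset F$
of the Levi form.

Leichtnam, Tang, and Weinstein \cite{LTW} studied the case $\omega_0=0$,
$K=0$. They proved that $\pi$ is smooth up to $M$ and that, for compact
$M$, its germ is the one which LeBrun \cite{Le} attaches to the contact
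structure $F$. For strongly pseudoconvex $M$ they showed that the star
product of Engli\v{s} \cite{En02} is smooth up to $M$ as well. Karabegov
\cite{Ka06,Ka10} gave other proofs of smoothness, and treated further
potentials at a Levi nondegenerate hypersurface. As far as we know, neither
the necessity of a condition on the Levi form nor a normal form for the
star product at the boundary has been established.

In this paper we drop all assumptions on $M$. Where $K$ has constant rank,
it is tangent to a foliation whose leaves carry a closed 2-form $\kappa$
determined by $\sigma$. We call a point $m\in M$ {\bf regular} if the rank
is constant near $m$ and $\kappa_m$ is nondegenerate. Theorems
\ref{thm-ext} and \ref{thm-smooth} say that four conditions are equivalent:
$m$ is regular; $\pi$ has a limit at $m$; $\pi$ is smooth near $m$; $\star$
is smooth near $m$. Compact regular boundaries occur with every Levi rank.

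We then classify the germs along a regular boundary, compact or not. For the
Poisson structure, a complete invariant consists of the cooriented field $F$
and the class of a closed 2-form on $M$ (Theorem \ref{thm-global}). The star
product has one more invariant, the real first Chern class, and this one is
redundant when $\sigma$ is positive (Theorem \ref{thm-qnormal}). Thus every
Poisson diffeomorphism between regular K\"ahler structures can be quantized,
smoothly up to the boundary. Already in the setting of \cite{LTW} this
strengthens their normal form theorem: the contact structure determines the
quantization, and not only its classical limit. A counterpart for Toeplitz
algebras on the contact manifold itself is due to Boutet de Monvel and
Guillemin \cite{BG}.

Finally we pass from formal series to operators. If $X$ is compact, $M$ is
regular, and $\sigma$ is the positive curvature form of a line bundle, then
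$\star$ gives the norm asymptotics of products of Toeplitz operators (Theorem
\ref{thm-toeplitz}). For strongly pseudoconvex domains this is Engli\v{s}'
theorem \cite{En02}. One might hope to recover the semiclassical limit on
weakly pseudoconvex domains by admitting symbols which are bounded but
discontinuous at the boundary. Theorem \ref{thm-converse} shows that this
fails on {\em every} smoothly bounded pseudoconvex domain in
$\complex^{n+1}$ which is not strongly pseudoconvex. Its proof uses the
standard rate $O(1/k)$ in the commutator estimate; we do not decide what
happens if the rate is weakened to $o(1)$.

Our normal forms use Moser's method, as do \cite{LTW} and the work on
singular symplectic forms in \cite{La,MS,Sc}. In place of the complex Lie
algebroid of \cite{LTW}, we use a real one which does not depend on the
complex structure. It extends the $\Theta$-tangent bundle of Epstein, Melrose,
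and Mendoza \cite{EMM}. The idea of running Fedosov's construction
\cite{Fe} on a Lie algebroid is due to Nest and Tsygan \cite{NT}, and we
rely on Neumaier's version \cite{Ne} of that construction. Theorem
\ref{thm-toeplitz} is deduced from the calculus of Kordyukov \cite{Ko} and
of Ioos, Lu, Ma, and Marinescu \cite{ILMM}.

\section{Normal forms}\label{sec-normal}

Until Section \ref{subsec-complex}, $X$ is a real manifold of dimension
$2n+2$ with boundary $M$.

\begin{dfn}
A {\bf polar form} is a 2-form $\sigma=d(\Theta/\psi)+\omega_0$ on
$X^\circ$, where $\psi$ is a defining function, $\omega_0$ is a closed
2-form on $X$, and $\Theta$ is a 1-form on $X$ whose pullback $\theta$ to
$M$ has no zeros.
\end{dfn}

Since $\Theta$ and $d\psi$ are independent along $M$, there is a vector
field near $M$ on which $d\psi=1$ and $\Theta=0$. Its flow identifies a
neighborhood of $M$ with a neighborhood of $M\times\{0\}$ in
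$M\times[0,\infty)$, with $r=\psi$ as second coordinate. In this collar
$\Theta=\theta+r\beta$ with $\beta$ smooth, so that
\begin{equation}\label{eq-adapted}
\sigma=d(\theta/r)+\omega ,
\end{equation}
where $\omega=d\beta+\omega_0$ is smooth and closed. Any collar in which
$\sigma$ has the form \eqref{eq-adapted} will be called {\bf adapted}.
Multiplying $r$ and $\theta$ by the same positive function on $M$ does not
change $\omega$.

Write $\omega_M$ for the pullback of $\omega$ to $M$, choose a vector field
$T$ on $M$ with $\theta(T)=1$, and set
$$F=\ker\theta,\quad L=d\theta|_F,\quad K=\ker L,\quad
\kappa=\omega_M|_K,\quad \alpha=(\iota_Td\theta)|_K .$$
The field $F$ is cooriented by $\theta$, and $\alpha$ is independent of $T$.
Where the rank of $L$ is constant, the sections of $K$ are those sections
of $F$ whose brackets preserve $F$. Hence $K$ is integrable there, and $F$
is locally the pullback of a contact structure on the space of leaves.

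\subsection{Extension of the Poisson structure}

\begin{thm}\label{thm-ext}
Let $\sigma$ be a polar form which is nondegenerate off $M$ near a point
$m\in M$, and let $\pi$ be its inverse. The following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ has a limit at $m$.
\item[(b)] The rank of $L$ is constant near $m$, and $\kappa_m$ is
nondegenerate.
\item[(c)] $\pi$ extends smoothly to a neighborhood of $m$ in $X$.
\end{enumerate}
In this case, $\pi|_M$ is the section of $\bigwedge^2K$ inverse to $\kappa$.
Condition (b) by itself implies that $\sigma$ is nondegenerate off $M$ near
$m$.
\end{thm}

\pf
Take a local frame $Z_1,\ldots,Z_{2n}$ of $F$. In the frame
$(\del_r,T;Z_j)$, the form $\sigma=-r^{-2}dr\wedge\theta+r^{-1}d\theta+\omega$
has the matrix
$$\begin{pmatrix}A&B\\-B^t&D\end{pmatrix},\qquad
A=\frac{a}{r^2}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
B=\begin{pmatrix}b_1\\ r^{-1}b_2\end{pmatrix},\quad
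D=r^{-1}L+\omega|_F .$$
Here $a=-1+O(r^2)$ and the rows $b_1,b_2$ are smooth. Therefore
$G=A^{-1}B$ and $B^tA^{-1}B=(r/a)(b_2^tb_1-b_1^tb_2)$ are smooth and vanish
at $r=0$. Multiplying the Schur complement by $r$, we get a smooth matrix
\begin{equation}\label{eq-schur}
S=r(D+B^tA^{-1}B)=L+r\,\omega_M|_F+O(r^2).
\end{equation}
For small $r>0$, $\sigma$ is invertible exactly when $S$ is, and then
\begin{equation}\label{eq-inverse}
\sigma^{-1}=\begin{pmatrix}A^{-1}&0\\0&0\end{pmatrix}
+\begin{pmatrix}-G\\1\end{pmatrix}P\begin{pmatrix}-G^t&1\end{pmatrix},
\qquad P=rS^{-1}.
\end{equation}
In particular, $P$ is the lower right block of $\sigma^{-1}$.

Assume (a). Then $P$ has a limit $P_0$ at $m$ and is bounded nearby. For
$x\in M$ near $m$, let $P'$ be a limit point of $P(x,r)$ as $r\to0$. From
$SP=PS=r$ and \eqref{eq-schur} we obtain
$$LP'=0,\qquad P'L=0,\qquad P'(\omega_M|_F)\,v=v\quad(v\in K_x).$$
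So $P'$ has image $K_x$, factors through $K_x^*$, and inverts $\kappa_x$.
Since $P'\to P_0$ as $x\to m$, we have
$\dim K_x={\rm rank}\,P'\geq{\rm rank}\,P_0=\dim K_m$ for $x$ near $m$. The
opposite inequality holds by semicontinuity. This proves (b), and the
assertion about $\pi|_M$ follows from \eqref{eq-inverse}.

Assume (b), and choose the frame so that its last members span $K$. The
corresponding rows of $S$ vanish at $r=0$, so $S={\rm diag}(1,r)\,\tilde S$
with $\tilde S$ smooth. At $r=0$, $\tilde S$ is block triangular. Its
diagonal blocks are the nondegenerate part of $L$ and $\kappa$. Thus
$\tilde S$ is invertible near $m$, and $P=\tilde S^{-1}{\rm diag}(r,1)$ is
smooth. This proves (c), which clearly implies (a).
\qed

We call $m$ {\bf regular} if (b) holds, and we call $\sigma$ or $M$ regular
if all points of $M$ are. The proof shows that $\pi$ depends smoothly on
parameters in a smooth family of regular forms \eqref{eq-adapted} with fixed
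$\theta$.

\subsection{Global normal form}

\begin{thm}\label{thm-global}
Let $\sigma_0,\sigma_1$ be regular polar forms on two manifolds with the
same connected boundary $M$, and choose adapted collars for them. There is
a germ along $M$ of a Poisson diffeomorphism which is the identity on $M$
if and only if
\begin{enumerate}
\item[(i)] the two cooriented hyperplane fields coincide, and
\item[(ii)] $\omega_{0,M}-\omega_{1,M}=d\gamma$ for a 1-form $\gamma$ on
$M$ such that $\gamma|_K=c\alpha$ with $c\in\reals$.
\end{enumerate}
\end{thm}

Rescaling $\theta$ changes $\alpha$ by a leafwise exact form, so (ii) does
not depend on the scale. When $K=0$, (ii) says that the two forms have the
same class in $H^2(M;\reals)$. If both classes vanish, we recover the global
normal form of \cite{LTW}.

\medskip
\pf
We first compute the effect of a diffeomorphism germ fixing $M$ pointwise.
Write it as $\Phi(x,r)=(\phi_r(x),r\,u(x,r))$ with $u>0$, and let
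$V=\del_r\phi_r|_{r=0}$. If $\Phi^*\sigma_1=\sigma_0$, the terms of order
$r^{-2}$ give $\theta_0=\theta_1/u(\cdot,0)$, which is (i). In both
directions of the proof we may therefore rescale so that
$\theta_0=\theta_1=\theta$, and consider only maps with $u=1+rf+O(r^2)$,
$f\in C^\infty(M)$. Since
$\Phi^*\theta=\phi_r^*\theta+\theta(\del_r\phi_r)\,dr$, we have
$$\Phi^*(\theta/r)=\theta/r+\theta(V)\,dr/r+\lambda ,$$
where $\lambda$ is smooth and pulls back to ${\cal L}_V\theta-f\theta$ on
$M$. Consequently
\begin{equation}\label{eq-change}
\Phi^*\sigma_1=d(\theta/r)+d(\theta(V))\wedge dr/r+d\lambda+\Phi^*\omega_1 .
\end{equation}

If this equals $\sigma_0$, then $\theta(V)$ is a constant $c$, and
$\omega_{0,M}-\omega_{1,M}=d\gamma$ with $\gamma=\iota_Vd\theta-f\theta$.
As $V-cT$ lies in $F$, we have $\gamma|_K=c\alpha$. This is (ii).

Conversely, let $\gamma$ be as in (ii). The bundle map
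$(V',f)\mapsto\iota_{V'}d\theta-f\theta$ from $F\oplus\reals$ to $T^*M$ has
constant rank, and its image is the annihilator of $K$. That annihilator
contains $\gamma-c\,\iota_Td\theta$. So $\gamma=\iota_Vd\theta-f\theta$ for
some smooth $f$ and $V=cT+V'$. Let $\phi_r$ be the local flow of $V$, and
let $u=1+rf$. By \eqref{eq-change}, replacing $\sigma_1$ by
$\Phi^*\sigma_1$ reduces us to the case $\omega_{0,M}=\omega_{1,M}$.

In that case $\omega_1-\omega_0=d\mu$, where
$\mu=\int_0^r\iota_{\del_r}(\omega_1-\omega_0)\,dr'$ vanishes along $M$.
The forms $\sigma_t=\sigma_0+t\,d\mu$ all have the same $L$ and $\kappa$.
By Theorem \ref{thm-ext}, the solution of $\iota_{Y_t}\sigma_t=-\mu$ is
smooth near $M$ and vanishes on $M$. Its flow exists for $0\le t\le1$ on a
neighborhood of $M$, fixes $M$, and pulls $\sigma_t$ back to $\sigma_0$.
\qed

A weaker normal form survives when the rank of $L$ varies.

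\begin{prop}\label{prop-lip}
Suppose that $M$ is compact and that $\pi$ is defined and bounded near $M$.
Then $\sigma$ is carried to $d(\theta/r)+\omega_M$ by a germ of a
bi-Lipschitz homeomorphism which fixes $M$ and is a diffeomorphism off $M$.
\end{prop}

\pf
Write $\omega_M-\omega=d\mu$ with $\mu=O(r)$, as above, and put
$\sigma_t=\sigma+t\,d\mu$. By \eqref{eq-schur}, $S_t=S+O(r^2)$. Since
$S^{-1}=O(1/r)$, the matrices $P_t=rS_t^{-1}$ exist and are bounded near
$M$. Moreover $dP_t=r^{-1}(P_t\,dr-P_t\,dS_t\,P_t)=O(1/r)$. By
\eqref{eq-inverse}, the Moser vector field $Y_t$ is $O(r)$ and has bounded
first derivatives. Its flow is the required map.
\qed

\subsection{Local normal form}

\begin{cor}\label{cor-local}
Near a regular point at which $L$ has rank $2l$, there are coordinates
$(r,u,q,p,x,y)$ on $X$ in which
$$\sigma=d\Big(\frac{du+\sum_{j=1}^lp_j\,dq^j}{r}\Big)
+\sum_{a=1}^{n-l}dx^a\wedge dy^a .$$
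\end{cor}

\pf
After rescaling, the contact Darboux theorem on the space of leaves gives
$\theta=du+\sum p_jdq^j$. The symplectic Darboux theorem with parameters
gives functions $x,y$ with $\kappa=\sum dx^a\wedge dy^a$ on every leaf.
Locally $\omega_M-\sum dx^a\wedge dy^a=d\gamma$, and $\gamma$ is closed on
the leaves. Subtracting an exact form, we may take $\gamma|_K=0$. Now apply
Theorem \ref{thm-global}.
\qed

\subsection{Application to complex boundaries}\label{subsec-complex}

From now on $X$ is complex and $\sigma$ is given by \eqref{eq-sigma}. Since
$i\del\delbar u=-\frac12d(J^*du)$, this is a polar form with
$\Theta=\frac12J^*d\psi$. We have $F=TM\cap JTM$, and
$d\Theta=-i\del\delbar\psi$, so $L$ is the Levi form. Both $F$ and $K$ are
$J$-invariant.

The form $\kappa$ can be read off from the boundary. In the collar
constructed above, we may take $T=-2J\del_r$. For $W\in K$,
$$\beta(W)=d\Theta(\del_r,W)=d\Theta(J\del_r,JW)=-\tfrac12\alpha(JW).$$
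Hence, where the Levi rank is constant,
$$\kappa=\omega_0|_K-\tfrac12\,d_K(J^*\alpha),$$
with $d_K$ the leafwise differential. Up to sign, $\alpha$ is the form of
D'Angelo (see \cite{BS}).

\begin{ex}
{\em Let $\Gamma$ be a torsion-free cocompact group of automorphisms of the
unit ball ${\mathbb B}\subset\complex^d$. Let it act diagonally, and put
$$X=({\mathbb B}\times\overline{\mathbb B})/\Gamma,\qquad
\psi=\frac{(1-|z|^2)(1-|w|^2)}{|1-\langle z,w\rangle|^2},\qquad\omega_0=0 .$$
Then $X$ is compact, and $\sigma$ is the product of the two invariant
K\"ahler forms. Its inverse is smooth on $X$, so $M$ is regular, with
$\dim_\complex K=d$. For $d=1$ this is a Levi flat disc bundle of the kind
studied in \cite{DO}. Products of a closed ball with a closed K\"ahler
manifold, with $\omega_0$ the K\"ahler form of the latter, realize all Levi
ranks.}
\end{ex}

\begin{cor}\label{cor-stein}
Suppose that $M$ is compact, that $\sigma$ is nondegenerate off $M$, and that
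some strongly plurisubharmonic function is smooth on a neighborhood of $M$ in
$X$. Then $\pi$ extends continuously to $M$ if and only if the Levi form is
definite at every point.
\end{cor}

\pf
On each component of $M$, the Levi form is definite at a maximum point of
the given function. If its rank is locally constant, it is therefore definite
everywhere. The converse is the case $K=0$ of Theorem \ref{thm-ext}.
\qed

\section{Geometry on a Lie algebroid near the boundary}

In this section $\sigma$ is regular, and nondegenerate on all of $X^\circ$.
We write $g=\sigma(\cdot,J\cdot)$ for the pseudo-K\"ahler metric,
$\sigma=ig_{j\bar l}\,dz^j\wedge d\bar z^l$ in holomorphic coordinates, and
$\Ric=-i\del\delbar\log|\det g_{j\bar l}|$.

\subsection{Admissible tensors}

Define spaces of functions and of vector fields on $X^\circ$, indexed by
integers modulo 2:
$$\cala^0=C^\infty(X),\qquad \cala^1=\sqrt\psi\,C^\infty(X),$$
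$$\calv^0=\{V:\ V|_M\in K\},\qquad\calv^1=\{\sqrt\psi\,V:\ V|_M\in F\}.$$
Here $V$ ranges over the vector fields which are smooth on $X$. These spaces
depend only on $F$ and $K$. By Theorem \ref{thm-global} they are therefore
preserved by Poisson diffeomorphisms.

\begin{lemma}\label{lem-bracket}
We have $\cala^i\calv^j\subset\calv^{i+j}$,
$\calv^i(\cala^j)\subset\cala^{i+j}$, and
$[\calv^i,\calv^j]\subset\calv^{i+j}$.
\end{lemma}

\pf
The first inclusion holds because $K\subset F$. The second holds because
$V\psi/\psi$ is smooth whenever $V$ is tangent to $M$. Since $K$ is
integrable, $\calv^0$ is closed under brackets. The remaining cases follow
from $[K,F]\subset F$ and the formulas
$$[W,\sqrt\psi Z]=\sqrt\psi\Big([W,Z]+\frac{W\psi}{2\psi}Z\Big),$$
$$[\sqrt\psi Z,\sqrt\psi Z']=\psi[Z,Z']+\tfrac12(Z\psi)Z'-\tfrac12(Z'\psi)Z,$$
the last of which vanishes on $M$.
\qed

Near a point of $M$, take a frame $(W_a)$ of $K$ and a frame $(Z_j)$ of a
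complement of $K$ in $F$. Let $(e_a)$ be the frame
\begin{equation}\label{eq-frame}
r\del_r,\quad rT,\quad\sqrt r\,Z_j,\quad W_a
\end{equation}
of $TX^\circ$. Give the fields $\sqrt rZ_j$ the parity $|a|=1$, and the
others parity $0$. Then locally $\calv^i=\sum_a\cala^{i+|a|}e_a$. If
$\sqrt r$ is used as the normal coordinate, the $e_a$ form a basis of a real
Lie algebroid, which for $K=0$ is that of \cite{EMM}. The parity records
which objects are smooth in $r$ itself.

\begin{dfn}
A tensor field on $X^\circ$, real or complex, is {\bf admissible} if each of
its components in the frames \eqref{eq-frame} lies in $\cala^i$, where $i$
is the sum of the parities of its indices. A connection is admissible if
$\nabla_{\calv^i}\calv^j\subset\calv^{i+j}$.
\end{dfn}

Two such frames differ by a matrix with entries in $\cala^{|a|+|b|}$, so the
choice of frame does not matter. The admissible functions are the smooth
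functions on $X$, and every differential form which is smooth on $X$ is
admissible. Admissibility is preserved by tensor products and contractions.
By Lemma \ref{lem-bracket}, it is also preserved by $d$ and by admissible
connections.

\subsection{The K\"ahler connection}

\begin{prop}\label{prop-adm}
The tensors $J$, $d\psi/\psi$, $\sigma$, $\pi$, $g$, $g^{-1}$ and the
Levi-Civita connection are admissible. The determinant of
$\sigma(e_a,e_b)$ is smooth and nonzero up to $M$.
\end{prop}

\pf
$J$ preserves $F$ and $K$, and hence each $\calv^i$. The form $d\psi/\psi$
sends $\calv^i$ to $\cala^i$. Thus $J$, $d\psi/\psi$,
$\sigma=\frac12d(J^*d\psi/\psi)+\omega_0$, and $g$ are admissible.

We evaluate \eqref{eq-adapted} on the frame \eqref{eq-frame} and let
$r\to0$. The first row of the resulting matrix is $(0,-1,0,\ldots,0)$.
Deleting the first two rows and columns leaves a block diagonal matrix whose
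blocks are $L(Z_j,Z_k)$ and $\kappa(W_a,W_b)$. So the determinant, which lies
in $\cala^0$, does not vanish on $M$. Cramer's rule shows that $\pi$ and
$g^{-1}$ are admissible. The Koszul formula and Lemma \ref{lem-bracket} give
$g(\nabla_{e_a}e_b,e_c)\in\cala^{|a|+|b|+|c|}$, so the connection is
admissible too.
\qed

\begin{prop}\label{prop-ricci}
We have $\Ric=\chi+d\lambda$, where $\lambda$ is an admissible 1-form and
$\chi$ is a closed form, smooth on $X$, which represents $2\pi c_1(X)$.
\end{prop}

\pf
Where $L$ has rank $2l$, the exterior product of the $e_a$ is $r^{l+2}$
times a smooth nonvanishing multivector. Choose a positive function
$\varphi$ on $X^\circ$ which equals $\psi^{l+2}$ near each component of
$M$. By Proposition \ref{prop-adm}, $\varphi\,\sigma^{n+1}$ is a smooth
volume form on $X$. It defines a hermitian metric on $\det T^{1,0}X$; let
$\chi$ be $i$ times its curvature. Then
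$\Ric=\chi+i\del\delbar\log\varphi$, and we take
$\lambda=-\frac12J^*d\log\varphi$.
\qed

\subsection{Bounded geometry}

For strongly pseudoconvex domains, the next statement goes back to Cheng and
Yau \cite{CY}.

\begin{prop}\label{prop-bounded}
If $X$ is compact and $g$ is positive, then $g$ is complete and has positive
injectivity radius. The curvature and the functions in $C^\infty(X)$ are
bounded, together with all their covariant derivatives.
\end{prop}

\pf
The matrix $g(e_a,e_b)$ is continuous and positive definite up to $M$. So
admissible tensors are bounded, which proves the second assertion. In the
coordinates of Corollary \ref{cor-local}, we may use the frame
$$r\del_r,\quad r\del_u,\quad\sqrt r\,\del_{p_j},\quad
\sqrt r\,(\del_{q^j}-p_j\del_u),\quad\del_{x^a},\quad\del_{y^a}.$$
It is a left invariant frame for a solvable group structure on
$(0,\infty)\times\reals^{2n+1}$. Thus finitely many charts cover $M$, in
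each of which $g$ is uniformly equivalent to a homogeneous metric. The frame
is bounded in these charts, so near $M$ every $g$-ball of a fixed small
radius lies well inside one of them. Hence $g$ is complete, and the volumes
of these balls are bounded below. Together with the curvature bound, this
gives a lower bound for the injectivity radius \cite{CGT}.
\qed

\section{Quantization}

\subsection{Definitions}

A star product $f\star f'=\sum\hbar^jC_j(f,f')$ on $X^\circ$ is {\bf smooth
up to the boundary} if the bidifferential operators $C_j$ have coefficients
in $C^\infty(X)$. By testing on polynomials, one sees that this holds as soon
as the $C_j$ preserve $C^\infty(X)$; the same is true of differential
operators. An {\bf isomorphism} between two such products is an algebra map
$Q\circ\Phi^*$. Here $\Phi$ is a diffeomorphism of manifolds with boundary,
and $Q=1+O(\hbar)$ is a series of differential operators with coefficients
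smooth up to the boundary.

A star product has {\bf Wick type} if the $C_j$ differentiate $f$ only in
holomorphic directions and $f'$ only in antiholomorphic ones. By Karabegov
\cite{Ka96}, such products on a pseudo-K\"ahler manifold correspond
bijectively to the closed formal $(1,1)$-forms $\sigma+\Omega$ with
$\Omega=O(\hbar)$. We normalize the correspondence by
$[\del_ju,z^l]_\star=\delta_j^l$ for local solutions of
$i\hbar\,\del\delbar u=\sigma+\Omega$. Then
$C_1(f,f')=-g^{\bar lj}\,\del_jf\,\del_{\bar l}f'$. The {\bf
Berezin-Toeplitz product} is the one with $\Omega=\hbar\,\Ric$. It is the
product defined by Toeplitz operators on closed K\"ahler manifolds \cite{KS}
and on strongly pseudoconvex domains \cite{LTW}.

We recall Fedosov's construction \cite{Fe}, in the conventions of
\cite[Section 3]{Ne} with $\nu=-i\hbar$. Consider differential forms on
$X^\circ$ with values in formal power series in $\hbar$ and in the fibre
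variables $y$ of $TX^\circ$. They are graded by $\deg y=1$, $\deg\hbar=2$.
They carry the fibrewise Weyl product $\circ$, built from $\pi$, and the
Koszul operators $\delta$ and $\delta^{-1}$, which satisfy
$\delta\delta^{-1}+\delta^{-1}\delta=1$ in positive form degree. Let $\nabla$
be a torsion-free symplectic connection, with $\nabla^2=-\nu^{-1}\ad R$. For
a 1-form $a$ of degree at least 2, set
$$D=-\delta+\nabla-\nu^{-1}\ad a,\qquad
\Omega(\nabla,a)=\delta a-\nabla a+\nu^{-1}a\circ a-R .$$
If $\Omega(\nabla,a)$ is independent of $y$, then $D^2=0$. Each function $f$
then has a unique $D$-flat lift, determined recursively by
\begin{equation}\label{eq-tau}
\tau f=f+\delta^{-1}\big(\nabla\tau f-\nu^{-1}[a,\tau f]\big),
\end{equation}
and $(\tau f\circ\tau f')|_{y=0}$ is a star product. The same construction
works with the fibrewise Wick product $\circ_W$, built from $\pi$ and $J$.
We use three results from \cite[Section 3 and Theorem 6.7]{Ne}.

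\begin{enumerate}
\item[(N1)] The Wick type product with form $\sigma+\Omega$ is obtained from
$\circ_W$, the Levi-Civita connection, and the recursively determined
solution of
$a=\delta^{-1}(\nabla a-\nu^{-1}a\circ_Wa+R+\Omega)$.
\item[(N2)] Let
$\cals=\exp(-\frac\hbar2g^{\bar lj}\del_{y^j}\del_{\bar y^l})$. For the Weyl
product, $\Omega(\nabla,\cals^{-1}a)=\Omega-\frac\hbar2\Ric$. If $\tau$ is
the lift for $\cals^{-1}a$, then $f\mapsto(\cals\tau f)|_{y=0}$ is an
equivalence from the resulting star product to the one in (N1).
\item[(N3)] For products built from $\circ$, the de Rham class of
$\Omega(\nabla,a)$ is invariant under equivalence.
\end{enumerate}

A series as above is called admissible if all of its coefficient tensors
are.

\subsection{Smoothness up to the boundary}

\begin{thm}\label{thm-smooth}
Let $\sigma$ be given by \eqref{eq-sigma} and be nondegenerate off $M$ near
$m\in M$. The Berezin-Toeplitz product is smooth up to the boundary near $m$
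if and only if $m$ is regular. If $m$ is not regular, the coefficients of
$C_1$ do not all have limits at $m$.
\end{thm}

\pf
The antisymmetric part of $C_1$ is a nonzero constant multiple of $\pi$, so
the necessity and the last assertion follow from Theorem \ref{thm-ext}. If
$m$ is regular, replace $X$ by a neighborhood of $m$ on which $\sigma$ is
regular. By Proposition \ref{prop-adm}, $R$ and $\Ric$ are admissible, and
the operations $\delta^{-1}$, $\nabla$, $\circ_W$ preserve admissibility. By
induction on the degree, the form $a$ in (N1) is admissible. By
\eqref{eq-tau}, so is $\tau f$ for $f\in C^\infty(X)$. Hence each
$C_j(f,f')$ is an admissible function, that is, an element of $C^\infty(X)$.
\qed

\subsection{Normal form for the star product}

The next lemma is Fedosov's conjugacy argument \cite{Fe}, carried out with
control at the boundary.

\begin{lemma}\label{lem-conj}
Let $\sigma$ be regular. Let $(\nabla_0,a_0)$ and $(\nabla_1,a_1)$ be
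admissible data for the Weyl product, with curvatures $\Omega_0,\Omega_1$
independent of $y$. Suppose that $\Omega_1-\Omega_0=db$ for an admissible
formal 1-form $b=O(\hbar)$. Then the two star products are intertwined by a
series $1+O(\hbar)$ of differential operators which are smooth on $X$.
\end{lemma}

\pf
We have $\nabla_1=\nabla_0-\nu^{-1}\ad\Gamma$, where $\Gamma$ is admissible
and quadratic in $y$. As both connections are torsion-free, $\delta\Gamma=0$.
Also $R_1=R_0+\nabla_0\Gamma-\nu^{-1}\Gamma\circ\Gamma$. It follows that
$(\nabla_0,a_1+\Gamma+b)$ defines the same operator $D_1$ as
$(\nabla_1,a_1)$, and that its curvature is $\Omega_1-db$. So we may assume
that $\nabla_0=\nabla_1$ and $\Omega_0=\Omega_1$.

Let $e$ be the term of lowest degree $k\geq2$ in $a_1-a_0$. The terms of
degree $k-1$ in the equation $\Omega_0=\Omega_1$ give $\delta e=0$. Thus
$h=-\delta^{-1}e$ is admissible, has degree $k+1$, and satisfies
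$\delta h=-e$. Conjugation by the fibrewise automorphism
$\exp(\nu^{-1}\ad h)$ turns $D_0$ into the operator defined by
$$a_0+\sum_{j\geq0}\frac{(\nu^{-1}\ad h)^j}{(j+1)!}\,D_0h
=a_0+e+(\mbox{terms of degree}>k).$$
This form is admissible, and its curvature is still $\Omega_0$, because
$\Omega_0$ is central. We repeat the step. The degrees increase, so the
automorphisms converge to an automorphism $U$ which preserves admissibility
and satisfies $UD_0U^{-1}=D_1$.

The map $f\mapsto(U\tau_0f)|_{y=0}$ intertwines the two products, and it is a
series of differential operators. It equals $1+O(\hbar)$, since modulo
$\hbar$ each $h$ vanishes to third order at $y=0$. It preserves
$C^\infty(X)[[\hbar]]$, so its coefficients are smooth on $X$.
\qed

\begin{thm}\label{thm-qnormal}
Let $X_0,X_1$ carry regular forms \eqref{eq-sigma} which are nondegenerate
on the interiors, and let $\Phi:X_0\to X_1$ be a Poisson diffeomorphism.
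There is an isomorphism $Q\circ\Phi^*$ of the Berezin-Toeplitz products if
and only if $\Phi^*c_1(X_1)=c_1(X_0)$ in $H^2(X_0;\reals)$. This condition
always holds when both forms are positive.
\end{thm}

\pf
Use $\Phi$ to identify the two manifolds. We then have one form $\sigma$, one
notion of admissibility, and two complex structures $J_0,J_1$. By (N1) and
(N2), the two products are equivalent to Weyl type products with admissible
data and with curvatures $\frac\hbar2\Ric_0$ and $\frac\hbar2\Ric_1$. The
equivalences are smooth on $X$, because $\cals$ preserves admissibility.

If the Chern classes agree, the forms $\chi_0,\chi_1$ of Proposition
\ref{prop-ricci} differ by the differential of a 1-form which is smooth on
$X$. So $\Ric_1-\Ric_0$ has an admissible primitive, and Lemma
\ref{lem-conj} gives the isomorphism. Conversely, an isomorphism forces
$[\Ric_0]=[\Ric_1]$ on $X^\circ$ by (N3), and the inclusion of $X^\circ$ in
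$X$ is a homotopy equivalence.

In the positive case, $J_0$ and $J_1$ are compatible with the same
symplectic form on $X^\circ$. They are therefore homotopic there as almost
complex structures, and have the same Chern classes.
\qed

Applied to neighborhoods of $M$, Theorems \ref{thm-global} and
\ref{thm-qnormal} classify the germs of Berezin-Toeplitz products along
regular boundaries. We single out two consequences.

\begin{cor}\label{cor-contact}
Let $X_0,X_1$ have strongly pseudoconvex boundaries $M_0,M_1$, with arbitrary
defining functions and with $\omega_0=0$. Every contact diffeomorphism
$M_0\to M_1$ preserving coorientations extends to an isomorphism, smooth up
to the boundary, of the Berezin-Toeplitz products on neighborhoods of $M_0$
and $M_1$.
\end{cor}

\pf
Here $K=0$, the forms $\omega_M$ are exact, and both forms $\sigma$ are
positive near the boundary.
\qed

The second is a version, quantized and valid up to the boundary, of the
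uniqueness theorem of Eliashberg and Gromov \cite{EG}.

\begin{cor}
Let $X$ be compact. Any two positive regular forms \eqref{eq-sigma} on $X$
whose terms $\omega_0$ are cohomologous have isomorphic Berezin-Toeplitz
products on all of $X$.
\end{cor}

\pf
The two forms differ by $d\gamma$ with $\gamma$ smooth on $X$. Their convex
combinations $\sigma_t$ are positive. The forms $\kappa_0$ and $\kappa_1$ are
positive too, since their inverses are limits of positive bivectors of type
$(1,1)$. So $\kappa_t=(1-t)\kappa_0+t\kappa_1$ is nondegenerate, and each
$\sigma_t$ is regular. By Theorem \ref{thm-ext}, the solution of
$\iota_{Y_t}\sigma_t=-\gamma$ is smooth on $X$ and tangent to $M$. Its flow
gives a Poisson diffeomorphism, to which Theorem \ref{thm-qnormal} applies.
\qed

\subsection{Toeplitz operators}

Let $X$ be compact, let $\sigma$ be positive, and suppose that $\omega_0$ is
$i$ times the curvature of a hermitian holomorphic line bundle $E$ on $X$.
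Multiplying the metric of $E$ by $\psi$ replaces $\omega_0$ by $\sigma$. Let
${\cal H}_k$ be the space of holomorphic sections of $E^k$ over $X^\circ$
which are square integrable for this metric and the measure $\sigma^{n+1}$.
For a bounded function $f$, the {\bf Toeplitz operator} $T_f$ on ${\cal H}_k$
is multiplication by $f$ followed by orthogonal projection.

\begin{thm}\label{thm-toeplitz}
If $M$ is regular, then for all $f,f'\in C^\infty(X)$ and all $N$,
$$\Big\|T_fT_{f'}-\sum_{j<N}k^{-j}\,T_{C_j(f,f')}\Big\|=O(k^{-N}),$$
where the $C_j$ are the operators of the Berezin-Toeplitz product.
\end{thm}

\pf
On a prequantized K\"ahler manifold of bounded geometry, an expansion of this
form holds for all functions whose covariant derivatives are bounded. Its
coefficients are bidifferential operators which depend only on the local
geometry \cite{Ko,ILMM}. By Proposition \ref{prop-bounded}, this applies
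here.

It remains to identify the coefficients. Near any point there is a potential
of the form $|z|^2+O(|z|^3)$. Gluing it to $\log(1+|z|^2)$ on a small ball
gives a K\"ahler form on projective space, in the Fubini-Study class, with
the same germ. By locality and \cite{KS}, the coefficients are the $C_j$.
\qed

\subsection{Pseudoconvex domains in $\complex^{n+1}$}

Now let $X$ be the closure of a smoothly bounded domain in $\complex^{n+1}$.
Let $\omega_0=0$, and suppose that $\phi=-\log\psi$ is strongly
plurisubharmonic on $X^\circ$, so that the domain is pseudoconvex. The norm
of ${\cal H}_k$ is given by the weight $\psi^k\det(g_{j\bar l})$.

\begin{thm}\label{thm-converse}
The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is strongly pseudoconvex.
\item[(b)] $\pi$ extends continuously to $X$.
\item[(c)] The Berezin-Toeplitz product is smooth up to the boundary.
\item[(d)] For all $f,f'\in C^\infty(X)$ there is a bounded continuous
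function $h$ on $X^\circ$ such that
$\|\,k[T_f,T_{f'}]-T_h\|=O(1/k)$.
\end{enumerate}
\end{thm}

The proof will use (d) only for $f=\bar z^a$, $f'=z^a$. We put
$$\Delta=g^{\bar lj}\del_j\del_{\bar l},\qquad
H=\Delta|z|^2=\sum_ag^{\bar aa}.$$
Since $\sigma$ is positive, $H$ is comparable to the euclidean norm of $\pi$.
The first lemma below extracts a differential inequality for $H$ from (d).
The second shows that this inequality rules out weakly pseudoconvex points.

We need the following results of Engli\v{s}. Let $U$ be a bounded
pseudoconvex domain. Let $\psi,w$ be positive smooth functions on $U$, with
$\psi$ bounded and $-\log\psi$ strongly plurisubharmonic. Suppose that, for
some integer $j$, $\psi^jw$ is bounded and $-\log(\psi^jw)$ is
plurisubharmonic. For the weight $\psi^kw$, let ${\cal K}_k$ be the Bergman
kernel, and let $B_kf(x)$ be the mean of $f$ for the probability measure
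proportional to $|{\cal K}_k(\cdot,x)|^2\psi^kw$. Then
$k^{-n-1}\psi(x)^k{\cal K}_k(x,x)$, and $B_kf(x)$ for bounded smooth $f$,
have complete asymptotic expansions in $1/k$. The first has a positive
leading term, and the coefficients of both depend only on the germs of the
data at $x$ \cite[Theorems 1 and 2]{En02}. If $w=\det(g_{j\bar l})$ near $x$,
then \cite{En00}
\begin{equation}\label{eq-berezin}
B_kf=f+\frac1k\Delta f+\frac1{2k^2}
\big(\Delta^2f-R^{\bar lj}\del_j\del_{\bar l}f\big)+O(k^{-3})
\quad\mbox{at }x.
\end{equation}
Here $R^{\bar lj}$ is obtained by raising the indices of
$R_{j\bar l}=-\del_j\del_{\bar l}\log\det g$.

\begin{lemma}\label{lem-ineq}
If (d) holds, then $H$ is bounded and $\Delta H$ is bounded below.
\end{lemma}

\pf
Let $w=\det(g_{j\bar l})$. We have no lower bound for the Ricci curvature, so
we must first check that \eqref{eq-berezin} holds for ${\cal H}_k$. Fix $x$
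and a ball $U$ about $x$ with closure in $X^\circ$. The entries of
$g_{j\bar l}$ are $O(\psi^{-2})$. Hence there is a smooth $w'\geq w$ which
equals $w$ on $U$ and is a constant multiple of $\psi^{-2n-2}$ near $M$. The
results just quoted apply to $(U,w)$ and to $(X^\circ,w')$.

Let $\mu_U\leq\mu\leq\mu'$ be the least squared norms of a holomorphic
function with value 1 at $x$, for $(U,w)$, $(X^\circ,w)$, and $(X^\circ,w')$
respectively. They are the reciprocals of the kernels at $(x,x)$, so
$\mu'/\mu_U=1+O(k^{-\infty})$. Let $s_U$ and $s$ be the minimizers for the
first two problems. On $U$, $s-s_U$ is orthogonal to $s_U$, and therefore
$$\int_U|s-s_U|^2\psi^kw+\int_{X^\circ\setminus U}|s|^2\psi^kw
=\mu-\mu_U=O(k^{-\infty})\,\mu .$$
Since $s$ and $s_U$ are multiples of the reproducing kernels at $x$, the two
means of a bounded function differ by $O(k^{-\infty})$. This proves
\eqref{eq-berezin} for ${\cal H}_k$. It also follows that $B_kh(x)\to h(x)$
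for bounded continuous $h$.

By (d), there are a bounded continuous $h$ and a constant $c$ with
$$\Big\|\,k\sum_a[T_{\bar z^a},T_{z^a}]-T_h\Big\|\leq c/k$$
for large $k$. Pair this operator with the normalized reproducing kernel at
$x$, which is annihilated by each $T_{\bar z^a-\bar x^a}$. We get
\begin{equation}\label{eq-test}
\big|\,kB_k(|z-x|^2)(x)-B_kh(x)\big|\leq c/k ,
\end{equation}
with $c$ independent of $x$. Letting $k\to\infty$ gives $h=H$, so $H$ is
bounded. Put $\rho=\sum_aR^{\bar aa}$. By \eqref{eq-berezin},
$$kB_k(|z-x|^2)(x)-B_kH(x)=-\frac1{2k}(\Delta H+\rho)(x)+O(k^{-2}).$$
So \eqref{eq-test} yields $\Delta H+\rho\geq-2c$. On the other hand,
Bochner's formula for the holomorphic functions $z^a$ reads
$\Delta H=\sum_a|\nabla\del z^a|^2+\rho\geq\rho$. Adding the two
inequalities gives $\Delta H\geq-c$.
\qed

\begin{lemma}\label{lem-max}
If $H$ is bounded and $\Delta H$ is bounded below, then the Levi form is
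nondegenerate at every point of $M$.
\end{lemma}

\pf
We begin by bounding $q=g^{\bar lj}\phi_j\phi_{\bar l}$ near $M$. Contract
the identity $g_{j\bar l}=-\psi_{j\bar l}/\psi+\phi_j\phi_{\bar l}$ with
$\xi^j=g^{\bar lj}\phi_{\bar l}$. The result is
$(1-q)\psi_{\bar l}=\xi^j\psi_{j\bar l}$. The euclidean length of $\xi$ is at
most $\sqrt{Hq}$, and $d\psi\neq0$ on $M$. So $|1-q|=O(\sqrt q)$, and $q$ is
bounded near $M$. Since $\Delta\phi=n+1$, there is a constant $c_1$ such
that, near $M$ and for all $t$,
\begin{equation}\label{eq-barrier}
\Delta\big(H-(\phi-t)^2\big)\geq-c_1\qquad\mbox{where }|\phi-t|\leq1 .
\end{equation}

Suppose that the compact set $\Sigma\subset M$ of Levi degenerate points is
not empty. For $m\in M$, let $\hat H(m)=\limsup_{z\to m}H(z)$. This function
is upper semicontinuous, and it vanishes off $\Sigma$ by Theorem
\ref{thm-ext}. We claim that $\hat H\geq c_0$ on $\Sigma$ for some $c_0>0$.
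Indeed, if $v\in K_m$ is a unit vector, then \eqref{eq-schur} gives
$|S(m,r)v|\leq c_2r$, with $c_2$ independent of $m$. As $PSv=rv$, the block
$P(m,r)$ of $\pi$ has norm at least $1/c_2$. This proves the claim.

Fix $\epsilon>0$ with $\epsilon c_1<c_0/2$. Let $m_0$ be a point at which
$|z|^2+\epsilon\hat H$ attains its maximum $\Lambda$ on $\Sigma$. Since
$\Lambda\geq|m_0|^2+\epsilon c_0$ and $\hat H=0$ off $\Sigma$, there is
$\eta>0$ such that
\begin{equation}\label{eq-locmax}
|m|^2+\epsilon\hat H(m)\leq\Lambda\qquad
\mbox{for all }m\in M\mbox{ with }|m-m_0|\leq\eta .
\end{equation}
Choose $x_j\to m_0$ in $X^\circ$ with $H(x_j)\to\hat H(m_0)$, and let
$t_j=\phi(x_j)$. On the compact subset of $X^\circ$ defined by
$|z-m_0|\leq\eta$ and $|\phi-t_j|\leq1$, the function
$$v_j=|z|^2+\epsilon H-\tfrac12|z-m_0|^2-\epsilon(\phi-t_j)^2$$
attains its maximum at some point $y_j$. We have
$v_j(y_j)\geq v_j(x_j)\to\Lambda$. The $y_j$ accumulate only on $M$, so
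\eqref{eq-locmax} gives
$\limsup\,(|y_j|^2+\epsilon H(y_j))\leq\Lambda$. These two facts force
$$y_j\to m_0,\qquad\phi(y_j)-t_j\to0,\qquad H(y_j)\to\hat H(m_0).$$
For large $j$ the maximum is therefore interior, and \eqref{eq-barrier} gives
$$0\geq\Delta v_j(y_j)\geq\tfrac12H(y_j)-\epsilon c_1 .$$
In the limit, $c_0/2\leq\epsilon c_1$, contrary to the choice of $\epsilon$.
\qed

\noindent{\bf Proof of Theorem \ref{thm-converse}.}
The Levi form is semidefinite, since the domain is pseudoconvex. So (a), (b),
and (c) are equivalent by Corollary \ref{cor-stein} and Theorems
\ref{thm-ext} and \ref{thm-smooth}. They imply (d) by Theorem
\ref{thm-toeplitz}, or by \cite{En02}. Lemmas \ref{lem-ineq} and
\ref{lem-max} show that (d) implies (a).
\qed

\begin{rmk}
{\em Boundedness of $\pi$ alone places no restriction on a smoothly bounded
pseudoconvex domain. By Oka's lemma, the function
$\psi=e^{-|z|^2}{\rm dist}(z,M)$ satisfies $\sigma\geq i\del\delbar|z|^2$
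near $M$. (This is the strong Oka property; see \cite{FS}.) So Proposition
\ref{prop-lip} provides a Lipschitz normal form for every such domain, while
by Corollary \ref{cor-stein} the Poisson structure is smooth only for the
strongly pseudoconvex ones.}
\end{rmk}

\end{document}
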